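\documentclass[12pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem*{THMD}{Theorem D}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\newcommand{\s}{\subseteq}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\zfc}{\mathsf{ZFC}}
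\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\pid}{\mathsf{PID}}
\newcommand{\pfa}{\mathsf{PFA}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Col}{Col}

\begin{document}
\title[Calkin algebras of singular dimension]{Automorphisms of Calkin algebras of singular dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q_\lambda$ denote the quotient of $\B(\ell_2(\lambda))$ by its maximal ideal.
Under $\gch$, this algebra is known to have outer automorphisms for every regular cardinal $\lambda$.
We prove that the corresponding statement for singular cardinals is independent of $\zfc+\gch$,
relative to large cardinals, already at $\aleph_\omega$.

All automorphisms of $\Q_\lambda$ are inner if there is a strongly compact cardinal
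strictly between $\cf(\lambda)$ and $\lambda$, or if the P-ideal dichotomy holds and $\lambda>\beth_4$ has countable cofinality.
Consistently with $\gch$, they are inner for all singular $\lambda$ at once.
On the other hand, $\square_\lambda$ and $2^\lambda=\lambda^+$ yield $2^{\lambda^+}$ outer automorphisms.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection*{Background and results}
For an infinite cardinal $\lambda$, let $\K_\lambda$ be the norm closure of the set of operators on $\ell_2(\lambda)$ of rank less than $\lambda$.%
\footnote{The \emph{rank} of an operator is the Hilbert dimension of the closure of its range.}
This is the unique maximal ideal of $\B(\ell_2(\lambda))$. We call the simple C*-algebra
$$\Q_\lambda:=\B(\ell_2(\lambda))/\K_\lambda$$
the \emph{Calkin algebra of dimension $\lambda$}. The classical Calkin algebra is $\Q_{\aleph_0}$.

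Brown, Douglas and Fillmore asked whether $\Q_{\aleph_0}$ has outer automorphisms.
Phillips and Weaver \cite{PW} constructed some from the Continuum Hypothesis,
and Farah \cite{Fa1} proved that there are none under Todorcevic's Open Coloring Axiom.
Farah \cite{Fa2} then showed that under the Proper Forcing Axiom, $\pfa$,
the quotient of $\B(\ell_2(\lambda))$ by the \emph{compact} operators has only inner automorphisms, for every infinite $\lambda$.
For the simple quotient, there is the following theorem.

\begin{thm}[Farah--McKenney--Schimmerling, \cite{FMS}]\label{fms}
If $\lambda$ is a regular uncountable cardinal and $2^\lambda=\lambda^+$, then $\Q_\lambda$ has $2^{\lambda^+}$ outer automorphisms.
\end{thm}

Whether the quotients of $\B(\ell_2(\lambda))$ by its larger ideals have outer automorphisms
is Question~8.1 of the survey by Farah, Ghasemi, Vaccaro and Vignati \cite{FGVV}.
Here we address this question for $\Q_\lambda$ with $\lambda$ singular,
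a case for which we know of no result in the literature.
Theorem~\ref{fms} suggests that $2^\lambda=\lambda^+$ should again produce outer automorphisms.
So does the Boolean counterpart of the problem:
if $\lambda$ is inaccessible and $2^\lambda=\lambda^+$,
then $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ has nowhere trivial automorphisms \cite{KS},
and the rigidity theorem of \cite{KST} for inaccessible $\lambda$ is proved in a model of $2^\lambda=\lambda^{++}$.

Our main result shows that singular cardinals behave differently.
It is a rigidity theorem which assumes nothing about $2^\lambda$.

\begin{THMA} Let $\lambda$ be a singular cardinal. Every automorphism of $\Q_\lambda$ is inner in each of the following cases:
\begin{itemize}
\item there is a strongly compact cardinal $\kappa$ with $\cf(\lambda)<\kappa<\lambda$;
\item the P-ideal dichotomy holds, $\cf(\lambda)=\omega$, and $\lambda>\beth_4$.
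\end{itemize}
\end{THMA}
\begin{note} The P-ideal dichotomy, $\pid$, is a consequence of $\pfa$ \cite{To1}.
Hence, under $\pfa$, all automorphisms of $\Q_{\aleph_0}$ and of $\Q_{\beth_\omega}$ are inner,
whereas $\Q_{\aleph_1}$ has outer automorphisms.
\end{note}

The same method handles all singular cardinals simultaneously.

\begin{THMB} Relative to a proper class of supercompact cardinals, it is consistent that $\gch$ holds
and that, for every infinite cardinal $\lambda$, the algebra $\Q_\lambda$ has an outer automorphism if and only if $\lambda$ is regular.

Relative to one supercompact cardinal, it is consistent that $\gch$ holds and all automorphisms of $\Q_{\aleph_\omega}$ are inner.
\end{THMB}

Thus regularity cannot be dropped from Theorem~\ref{fms}.
To complete the picture, we check that it can be replaced by Jensen's square principle.

\begin{THMC} If $\lambda$ is singular, $\square_\lambda$ holds and $2^\lambda=\lambda^+$,
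then $\Q_\lambda$ has $2^{\lambda^+}$ outer automorphisms.
\end{THMC}
\begin{note} So in $L$, every $\Q_\lambda$ has outer automorphisms.
Together with Theorem~B, this shows that $\zfc+\gch$ does not decide whether $\Q_{\aleph_\omega}$ has one.
It also shows that some large cardinal assumption is necessary in Theorem~B; see Proposition~\ref{sharp}.
\end{note}

Our route to rigidity goes through completely positive maps.
Write $q$ for the quotient map from $\B(\ell_2(\lambda))$ onto $\Q_\lambda$.

\begin{defn} Let $\Phi$ be an automorphism of $\Q_\lambda$, let $N$ be a unital C*-subalgebra of $\B(\ell_2(\lambda))$, and let $\e\ge0$.
An \emph{$\e$-lifting of $\Phi$ on $N$} is a completely positive contraction $\psi:N\to\B(\ell_2(\lambda))$ such that
$$\|q(\psi(a))-\Phi(q(a))\|\le\e\|a\|,\quad(a\in N).$$
A \emph{lifting} is a unital $0$-lifting.
We say that $\Phi$ is \emph{approximable} if it has an $\e$-lifting on the whole of $\B(\ell_2(\lambda))$ for every $\e>0$.
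\end{defn}

\begin{THMD} Let $\lambda$ be an uncountable cardinal, and let $\Phi$ be an automorphism of $\Q_\lambda$.
\begin{enumerate}
\item $\Phi$ is inner if and only if $\Phi$ and $\Phi^{-1}$ are approximable.
\item If $\lambda$ is a singular strong limit, then $\Phi$ has a lifting
on every von Neumann subalgebra of $\B(\ell_2(\lambda))$ that is generated by fewer than $\lambda$ operators.
\end{enumerate}
\end{THMD}

Theorem~D is proved in $\zfc$. The local liftings of clause~(2) turn out to be essentially unique,
so the remaining task is to glue them into the approximate global liftings of clause~(1).
This is a compactness problem. We solve it with a variant of the covering property
that Viale \cite{Vi} introduced in his work on the Singular Cardinals Hypothesis.

\subsection*{Organization of this paper}
Section~\ref{sec2} contains the criterion for innerness, and Section~\ref{sec3} the existence and uniqueness of local liftings.
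Section~\ref{sec4} introduces the covering principle, shows that it glues the local liftings, and derives it from our various hypotheses.
The construction from square occupies Section~\ref{sec5}.
Theorems A--D are deduced in Section~\ref{sec6}, and Section~\ref{sec7} collects remarks and questions.

\subsection*{Notation and Conventions}
Put $\beth_0(\mu):=\mu$, $\beth_{n+1}(\mu):=2^{\beth_n(\mu)}$ and $\beth_n:=\beth_n(\aleph_0)$.
A poset is \emph{$\mu$-closed} if all decreasing sequences of length less than $\mu$ have lower bounds.
An \emph{ideal on a set} is a family of subsets that contains the finite ones and is closed under subsets and finite unions; it need not be proper.

Throughout, $\lambda$ is an uncountable cardinal, $H:=\ell_2(\lambda)$, $\B:=\B(H)$ and $\Q:=\Q_\lambda$.
The letter $\nu$ ranges over the infinite cardinals below $\lambda$.
For a bounded operator $x$ between Hilbert spaces of any dimensions, let
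$$|x|_\nu:=\inf\{\|x-y\|\mid \rank(y)\le\nu\},\qquad \|x\|_e:=\inf_{\nu<\lambda}|x|_\nu.$$
Since the operators of rank at most $\nu$ form a closed ideal, these are C*-seminorms, and $|x|_\nu$ is nonincreasing in $\nu$.
For $x\in\B$, we have $\|x\|_e=\|q(x)\|$. We write $x\equiv y$ when $\|x-y\|_e=0$.
Contractions in $\Q$ lift to contractions in $\B$, and projections lift to projections.
In particular, every nonzero projection in $\Q$ is the range projection of an isometry.

The unit ball of a C*-algebra $N$ is $N_1$, and $N'$ denotes the commutant.
Automorphisms and representations preserve adjoints. Representations are unital, but need not be normal.
Limits of operators along ultrafilters are taken in the weak operator topology.
A pointwise limit of this kind of completely positive contractions is again one.
For Stinespring's dilation theorem, Arveson's extension theorem and the Kadison--Schwarz inequality, see \cite{Pa}.

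A \emph{$\mu$-row} is a sequence $\langle s_i\mid i<\mu\rangle$ of isometries with pairwise orthogonal ranges.
Given such a row and contractions $a_i$ in a von Neumann algebra $N$,
the operator $a:=\sum_i s_ia_is_i^*$ lies in $N_1$, and satisfies $as_i=s_ia_i$ and $s_i^*a=a_is_i^*$ for all $i$.

\section{A criterion for innerness}\label{sec2}
In this section, $\lambda$ may be regular or singular. We begin with three elementary lemmas.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $x$ is the limit along an ultrafilter of a bounded family $\langle x_i\mid i\in I\rangle$, and $|I|\le\nu$,
then $|x|_\nu\le\sup_i|x_i|_\nu$.
\item If $\sum_{i\in I}t_it_i^*\le1$ and $\rank(y)\le\nu$, then $t_i^*y=0$ for all but at most $\nu$ many $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Given $c>\sup_i|x_i|_\nu$, pick $y_i$ of rank at most $\nu$ with $\|x_i-y_i\|\le c$.
The projection $p$ onto the closed span of their ranges has rank at most $\nu$,
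and $\|(1-p)x_i\|\le c$ for all $i$. Hence $\|(1-p)x\|\le c$.

(2) Each vector $\zeta$ satisfies $\sum_i\|t_i^*\zeta\|^2\le\|\zeta\|^2$, so $t_i^*\zeta=0$ for all but countably many $i$.
Apply this to an orthonormal basis of the closure of the range of $y$.
\end{proof}

For a Hilbert space $K$ with a fixed orthonormal basis, let $G_K$ be the group of unitaries
that permute the basis up to signs and fix all but finitely many basis vectors.

\begin{lemma}\label{average} Suppose that $T\in\B(K\otimes L)$ and $\|[T,g\otimes1]\|\le\e$ for all $g\in G_K$.
Then $\|T-1\otimes R\|\le\e$ for some $R\in\B(L)$. If $T$ is a positive contraction, then $R$ can be chosen to be one too.
\end{lemma}
\begin{proof} The group $G_K$ is locally finite, hence amenable, and it acts irreducibly on $K$.
Average the operators $(g\otimes1)T(g\otimes1)^*$ with an invariant mean.
The result lies in $(G_K\otimes1)'=1\otimes\B(L)$, and is within $\e$ of $T$.
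\end{proof}

\begin{lemma}\label{straight} Let $\pi_1,\pi_2$ be representations of $\B$, let $\delta>0$, and suppose that $T$ is an operator with
$\|\pi_2(a)T-T\pi_1(a)\|_e\le\delta$ for all $a\in\B_1$.

Then there is an isometry $v\in\B$ such that $T':=\pi_2(v)^*T\pi_1(v)$ satisfies $\|T-T'\|_e\le\delta$, and
$$\|\pi_2(a)T'-T'\pi_1(a)\|\le2\delta,\quad(a\in\B_1).$$
\end{lemma}
\begin{proof} Put $D(a):=\pi_2(a)T-T\pi_1(a)$. Fix a $\lambda$-row $\langle v_\alpha\mid\alpha<\lambda\rangle$ in $\B$,
and let $T_\alpha:=\pi_2(v_\alpha)^*T\pi_1(v_\alpha)$.
As $T-T_\alpha=\pi_2(v_\alpha)^*D(v_\alpha)$, the first inequality holds for every $T_\alpha$.

Suppose that the second inequality fails for every $T_\alpha$, as witnessed by $a_\alpha\in\B_1$.
Let $a:=\sum_\alpha v_\alpha a_\alpha v_\alpha^*$. Then
$$\pi_2(v_\alpha)^*D(a)\pi_1(v_\alpha)=\pi_2(a_\alpha)T_\alpha-T_\alpha\pi_1(a_\alpha)$$
has norm greater than $2\delta$ for all $\alpha$. But $D(a)$ is within $2\delta$ of some $y$ of rank less than $\lambda$,
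and $\pi_2(v_\alpha)^*y=0$ for some $\alpha$, by Lemma~\ref{basic}(2). This is impossible.
\end{proof}

Next, we record two properties of $\e$-liftings.

\begin{lemma}\label{dilation} Let $\psi$ be an $\e$-lifting of an automorphism $\Phi$ on $N$.
\begin{enumerate}
\item For every state $\tau$ on $N$, the map $a\mapsto\psi(a)+\tau(a)(1-\psi(1))$ is a unital $2\e$-lifting of $\Phi$.
\item If $\psi=V^*\pi(\cdot)V$ for a representation $\pi$ and an isometry $V$, then for all $a\in N_1$,
$$\|\pi(a)V-V\psi(a)\|_e\le\sqrt{3\e}\quad\text{and}\quad\|V^*\pi(a)-\psi(a)V^*\|_e\le\sqrt{3\e}.$$
\end{enumerate}
\end{lemma}
\begin{proof} (1) The operator $1-\psi(1)$ is positive, and $\|1-\psi(1)\|_e\le\e$.

(2) For $x:=\pi(a)V-V\psi(a)$, we have $x^*x=\psi(a^*a)-\psi(a)^*\psi(a)$.
Since $\Phi$ is multiplicative, $\|x^*x\|_e\le3\e$. For the other inequality, replace $a$ by $a^*$ and take adjoints.
\end{proof}

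We shall also need the following consequence of two classical theorems.

\begin{fact}\label{krs} An automorphism $\Psi$ of a simple unital C*-algebra with $\|\Psi-\mathrm{id}\|<2$ is inner.
\end{fact}

Indeed, $\Psi$ is the exponential of a bounded $*$-derivation by Kadison and Ringrose \cite{KR},
and this derivation is inner by Sakai \cite{Sa}.

\begin{thm}\label{criterion} If $\Phi$ is an automorphism of $\Q$, and both $\Phi$ and $\Phi^{-1}$ are approximable, then $\Phi$ is inner.
\end{thm}
\begin{proof} We first use $\Phi^{-1}$ to make the liftings of $\Phi$ normal.

\begin{claim}\label{normal} For every $\e>0$, there is a normal unital $\e$-lifting of $\Phi$ on $\B$.
\end{claim}
\begin{proof} Let $\e>0$, and let $\psi,\psi'$ be unital $\e$-liftings of $\Phi,\Phi^{-1}$ on $\B$.
Every representation of $\B$ is the direct sum of a multiple of the identity representation
and a representation that vanishes on the compact operators.
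Applying this to a Stinespring dilation, write $\psi=\psi_1+\psi_2$,
where both summands are completely positive, $\psi_1$ is normal, and $\psi_2$ vanishes on the compact operators.

For $j=1,2$, let $\psi'\circ\psi_j=W_j^*\pi_j(\cdot)W_j$ be the minimal Stinespring dilation.
Since the compact operators form an ideal, $\pi_2$ vanishes on them.
The map $\psi'\circ\psi$ is a unital $2\e$-lifting of the identity automorphism,
and it is dilated by $\pi_1\oplus\pi_2$ and the isometry $\zeta\mapsto(W_1\zeta,W_2\zeta)$.
By Lemma~\ref{dilation}(2),
$$\|\pi_2(a)W_2-W_2a\|_e\le\delta:=\sqrt{6\e}+2\e,\quad(a\in\B_1).$$
Lemma~\ref{straight} provides $W'$ with $\|W_2-W'\|_e\le\delta$ and $\|\pi_2(a)W'-W'a\|\le2\delta$ for all $a\in\B_1$.
Letting $a$ range over the projections of rank one, we get $\|W'\|\le2\delta$.
So $\|W_2\|_e\le3\delta$, and $\|\psi'(\psi_2(1))\|_e\le9\delta^2$.
As $\Phi^{-1}$ is isometric, it follows that
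$$\|q\circ\psi_2\|=\|\psi_2(1)\|_e\le9\delta^2+\e.$$
Thus $\psi_1$ is a normal $(9\delta^2+2\e)$-lifting of $\Phi$.
This bound tends to $0$ with $\e$, so Lemma~\ref{dilation}(1), applied with a normal state, finishes the proof.
\end{proof}

Put $\delta:=1/10$ and $\e:=\delta^2/12$, so that $\e\le\sqrt{3\e}=\delta/2$.
By Claim~\ref{normal}, $\Phi$ has an $\e$-lifting of the form $\psi(a)=V^*(a\otimes1)V$, where $V:H\to H\otimes L$ is an isometry.

\begin{claim} There is a contraction $w\in\Q$ such that $\|1-w^*w\|\le7\delta$, and $\|\Phi(x)w-wx\|\le\delta$ for all $x\in\Q_1$.
\end{claim}
\begin{proof} Put $P:=VV^*$. By Lemma~\ref{dilation}(2), $\|[P,a\otimes1]\|_e\le\delta$ for all $a\in\B_1$.
Lemmas \ref{straight} and \ref{average} give a positive contraction $R\in\B(L)$ with $\|P-1\otimes R\|_e\le3\delta$.
As $\|P\|_e=1$, there is a unit vector $\eta\in L$ with $\langle R\eta,\eta\rangle\ge1-4\delta$.

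Define $Y:H\to H\otimes L$ by $Y\zeta:=\zeta\otimes\eta$, and let $w:=q(V^*Y)$.
Then $w^*w=q(Y^*PY)$ is within $3\delta$ of the scalar $\langle R\eta,\eta\rangle$, which gives the first inequality.
For $a\in\B_1$, we have $V^*(a\otimes1)Y=V^*Ya$. So Lemma~\ref{dilation}(2) yields
$\|\Phi(q(a))w-wq(a)\|\le\e+\sqrt{3\e}\le\delta$.
\end{proof}

Let $y:=ww^*$. For $x\in\Q_1$, both $\Phi(x)y$ and $y\Phi(x)$ are within $\delta$ of $wxw^*$.
Since $\Phi$ is onto, $\|[y,x]\|\le2\delta$ for all $x\in\Q_1$.
The spectrum of $y$ is contained in $\{0\}\cup[1-7\delta,1]$.
If it contained $0$, there would be an isometry $x\in\Q$ with $yx=0$,
and then $\|[y,x]\|=\|y\|\ge1-7\delta>2\delta$.
So both $ww^*$ and $w^*w$ are invertible, and $u:=w|w|^{-1}$ is a unitary with $\|u-w\|\le7\delta$.
Consequently $\|\Phi-\Ad u\|\le15\delta<2$. By Fact~\ref{krs}, $\Phi$ is inner.
\end{proof}

\section{Local liftings}\label{sec3}
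From here to the end of Section~\ref{sec5}, $\lambda$ is singular, $\theta:=\cf(\lambda)$,
and $\langle\lambda_i\mid i<\theta\rangle$ is a strictly increasing sequence of infinite cardinals with supremum $\lambda$.

\begin{defn} For a bounded set $\mathcal X$ of operators, let
$$\ess\mathcal X:=\inf_{\nu<\lambda}\ \sup_{x\in\mathcal X}|x|_\nu.$$
We say that $\mathcal X$ is \emph{negligible} if $\ess\mathcal X=0$.
\end{defn}

On indexed families, $\ess$ is subadditive, and it does not increase when the members are multiplied on either side by contractions.
Two more properties will be used:
\begin{itemize}
\item[(E1)] $\ess\mathcal X=\sup\{\ess\mathcal Y\mid\mathcal Y\in[\mathcal X]^{\le\theta}\}$;
\item[(E2)] if $x$ is a limit of members of $\mathcal X$ along an ultrafilter on a set of size less than $\lambda$, then $\|x\|_e\le\ess\mathcal X$.
\end{itemize}
For (E1), given $c<\ess\mathcal X$, choose for each $i<\theta$ some $x\in\mathcal X$ with $|x|_{\lambda_i}>c$.
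Property (E2) follows from Lemma~\ref{basic}(1).

\begin{lemma}\label{uniform} Let $N$ be a von Neumann algebra that contains a $\theta^+$-row, and let $\pi_1,\pi_2$ be representations of $N$.
Suppose that $T$ is an operator such that $D(a):=\pi_2(a)T-T\pi_1(a)\equiv0$ for all $a\in N$.

Then $\{D(a)\mid a\in N_1\}$ is negligible.
\end{lemma}
\begin{proof} Otherwise, there are $\e>0$ and $a_i\in N_1$ with $|D(a_i)|_{\lambda_i}>3\e$ for all $i<\theta$.
By the pigeonhole principle, we can extract from the given row a $\theta$-row $\langle s_i\mid i<\theta\rangle$
for which a single $\nu$ satisfies $|D(s_i)|_\nu<\e$ and $|D(s_i^*)|_\nu<\e$ for all $i$.
Let $a:=\sum_is_ia_is_i^*$, and choose $i$ with $\lambda_i\ge\nu$ and $|D(a)|_{\lambda_i}<\e$.
As $a_i=s_i^*as_i$ and $D(xy)=\pi_2(x)D(y)+D(x)\pi_1(y)$, we get $|D(a_i)|_{\lambda_i}<3\e$, contrary to the choice of $a_i$.
\end{proof}

This has two consequences. The first is the uniqueness of liftings.

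\begin{cor}\label{unique} Let $N\s\B$ be a von Neumann algebra that contains a $\theta^+$-row,
and let $\phi_1,\phi_2$ be liftings on $N$ of the same automorphism. Then the following sets are negligible:
\begin{enumerate}
\item $\{\phi_2(a)-\phi_1(a)\mid a\in N_1\}$;
\item $\{\phi_1(a)\phi_1(b)-\phi_1(ab)\mid a,b\in N_1\}$.
\end{enumerate}
\end{cor}
\begin{proof} Take Stinespring dilations $\phi_j=V_j^*\pi_j(\cdot)V_j$, and put $T:=V_2V_1^*$. By Lemma~\ref{dilation}(2), for all $a\in N$,
$$\pi_2(a)T\equiv V_2\phi_2(a)V_1^*\equiv V_2\phi_1(a)V_1^*\equiv T\pi_1(a).$$
So Lemma~\ref{uniform} applies. Clause (1) follows from $V_2^*D(a)V_1=\phi_2(a)-\phi_1(a)$.
For (2), take $(\pi_2,V_2)=(\pi_1,V_1)$, and note that then $V_1^*D(a)\pi_1(b)V_1=\phi_1(a)\phi_1(b)-\phi_1(ab)$.
\end{proof}

The second is an analogue of a theorem of Johnson and Parrott \cite{JP}.

\begin{cor}\label{jp} Suppose that $H=K\otimes L$, where $\theta^+\le\dim K<\lambda$.
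Then the commutant of $q[\B(K)\otimes1]$ in $\Q$ is $q[1\otimes\B(L)]$.
\end{cor}
\begin{proof} Let $q(T)$ belong to the commutant, and let $\e>0$.
By Lemma~\ref{uniform}, there is $\nu\ge\dim K$ such that for each $g\in G_K$,
the commutator $[T,g\otimes1]$ is within $\e$ of some $y_g$ of rank at most $\nu$.
Let $p$ be the projection onto the smallest closed $(G_K\otimes1)$-invariant subspace that contains the ranges of all the $y_g$.
As $|G_K|=\dim K$, we have $\rank(p)\le\nu$. Moreover,
$$\|[(1-p)T,g\otimes1]\|=\|(1-p)[T,g\otimes1]\|\le\e,\quad(g\in G_K).$$
By Lemma~\ref{average}, $q(T)$ is within $\e$ of $q[1\otimes\B(L)]$. The latter set is closed, and $\e$ was arbitrary.
\end{proof}

We now come to the existence of liftings.
The idea is to lift $\Phi$ arbitrarily on a small algebra, and to confine the errors to an increasing $\theta$-sequence of subspaces of small dimension.
Corollary~\ref{jp} then provides an operator that almost commutes with the lifted algebra and carries vectors out of these subspaces.
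Compressing by it removes the errors.

\begin{thm}\label{factor} Suppose that $H=K\otimes L$, where $\theta^+\le\dim K$ and $\beth_2(\dim K)<\lambda$.
Then every automorphism $\Phi$ of $\Q$ has a lifting on $M:=\B(K)\otimes1$.
\end{thm}
\begin{proof} Put $\sigma:=2^{\dim K}=|M|$. Discarding an initial segment of our sequence, we may assume that $\lambda_0\ge\sigma$.
Fix a rank-one projection $e_0\in\B(K)$, and a projection $e\in\B$ with $q(e)=\Phi(q(e_0\otimes1))$.
Let $\A\s\B$ be a unital C*-subalgebra of size at most $\sigma$ such that $e\in\A$ and $q[\A]=\Phi[q[M]]$.
We shall define three families of projections in $\A'$.

$\blacktriangleright$ Decompose $H$ into cyclic subspaces for $\A$.
Each has dimension at most $\sigma$. As $\A$ has at most $2^\sigma$ states,
the summands fall into at most $2^\sigma$ unitary equivalence classes.
Let $z\in\A'$ be the projection onto the sum of those summands whose class occurs at least $\theta$ times.
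Then $\rank(1-z)\le2^\sigma<\lambda$, so $z\equiv1$.
The representation of $\A$ on $zH$ is equivalent to the sum of $\theta$ copies of itself.
So there are $v_i\in\A'$, for $i<\theta$, such that $v_i^*v_i=z$,
and the projections $p_i:=v_iv_i^*$ are pairwise orthogonal. They have rank $\lambda$.

$\blacktriangleright$ For $k\in\A\cap\K_\lambda$ and $n\ge1$, choose $y_{k,n}$ of rank less than $\lambda$ with $\|k-y_{k,n}\|<1/n$.
For $i<\theta$, let $P_i\in\A'$ be the projection onto the smallest closed $\A$-invariant subspace
that contains $\ell_2(\lambda_i)$ and the ranges of all those $y_{k,n}$ whose rank is at most $\lambda_i$.
The $P_i$ increase, $\rank(P_i)=\lambda_i$, and
\begin{equation}\label{absorb}
\lim_{i\to\theta}\|(1-P_i)k\|=0,\quad(k\in\A\cap\K_\lambda).
\end{equation}

$\blacktriangleright$ Fix pairwise disjoint cofinal sets $Y_i\s\theta\setminus i$, for $i<\theta$,
and let $r_i:=\sum_{j\in Y_i}(P_{j+1}-P_j)$.
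These are pairwise orthogonal projections of rank $\lambda$ in $\A'$, and
\begin{equation}\label{triangular}
P_ir_j=0,\quad(i\le j<\theta).
\end{equation}

For $X\s\theta$, write $p(X):=\sum_{i\in X}p_i$ and $r(X):=\sum_{i\in X}r_i$.

\begin{claim}\label{T} There is a contraction $T\in\B$ such that:
\begin{enumerate}
\item $Ta\equiv aT$ for all $a\in\A$;
\item $T^*T\equiv p(\theta)$;
\item $Tp(X)\equiv r(X)T$ for all $X\s\theta$.
\end{enumerate}
\end{claim}
\begin{proof} Let $C$ be the commutant of $q[\A]$ in $\Q$. Since $\Phi$ is an automorphism,
Corollary~\ref{jp} gives $C=\Phi[q[1\otimes\B(L)]]$. Also, $q(e)\Q q(e)=\Phi[q[e_0\otimes\B(L)]]$.
So $\gamma(c):=cq(e)$ defines a $*$-homomorphism from $C$ onto $q(e)\Q q(e)$.
It is injective: as $\dim K<\lambda$, if $e_0\otimes x\equiv0$, then $1\otimes x\equiv0$.

All the $q(p(X))$ and $q(r(X))$ belong to $C$. By the injectivity of $\gamma$, the projections $ep_i$ and $er_i$ have rank $\lambda$.
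For each $i$, choose a partial isometry with initial projection $ep_i$ and final projection $er_i$, and let $T_0\in e\B e$ be their sum.
Then $T_0^*T_0=ep(\theta)$, and $T_0ep(X)=er(X)T_0$ for all $X\s\theta$.
Any contraction $T$ with $q(T)=\gamma^{-1}(q(T_0))$ is as required.
\end{proof}

\begin{claim}\label{escape} The set $\{P_iTp_i\mid i<\theta\}$ is negligible.
\end{claim}
\begin{proof} Otherwise, fix $\e>0$ such that for every $\nu$, some $i<\theta$ satisfies $|P_iTp_i|_\nu>2\e$.
Note that this inequality forces $\lambda_i>\nu$.

We choose $\nu_\eta<\lambda$ and $i_\eta<\theta$ by recursion on $\eta<\theta$. Given $X_\eta:=\{i_\zeta\mid\zeta<\eta\}$, put
$$k_\eta:=r(X_\eta)\,T\,p(\theta\setminus X_\eta).$$
By Claim~\ref{T}(3), $k_\eta\equiv0$. So we can pick $\nu_\eta\ge\lambda_\eta$ with $|k_\eta|_{\nu_\eta}<\e$,
and with $\nu_\eta\ge\lambda_i$ for all $i\in X_\eta$.
Then pick $i_\eta$ with $|P_{i_\eta}Tp_{i_\eta}|_{\nu_\eta}>2\e$.
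The resulting sequence $\langle i_\eta\mid\eta<\theta\rangle$ is strictly increasing.

Let $X:=\{i_\eta\mid\eta<\theta\}$ and $k:=(1-r(X))Tp(X)$.
For $i=i_\eta$, equation \eqref{triangular} gives $P_ir(X)=P_ir(X_\eta)$, and hence
$$P_ikp_i=P_iTp_i-P_ik_\eta p_i.$$
So $|k|_{\nu_\eta}>\e$ for all $\eta<\theta$. But $k\equiv0$, by Claim~\ref{T}(3).
\end{proof}

Put $W_i:=(1-P_i)Tv_i$. Using a uniform ultrafilter on $\theta$, define a completely positive contraction $E:\A\to\B$ by
$$E(a):=\lim_iW_i^*aW_i.$$
By \eqref{absorb}, $E$ vanishes on $\A\cap\K_\lambda$.

Let us check that $E(a)\equiv a$ for every $a\in\A$. By Claim~\ref{T}, $k:=T^*aT-p(\theta)a\equiv0$.
For all $i$, we have
$$v_i^*T^*aTv_i-a=v_i^*kv_i-(1-z)a,$$
so these operators form a negligible set.
By Claim~\ref{escape}, so do the operators $Tv_i-W_i=P_iTp_iv_i$.
Therefore $\{W_i^*aW_i-a\mid i<\theta\}$ is negligible, and $E(a)\equiv a$ by (E2).

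It follows that $E$ induces a completely positive contraction $\bar E:q[\A]\to\B$ with $q\circ\bar E=\mathrm{id}$.
Then $\bar E\circ\Phi\circ q$ is a $0$-lifting of $\Phi$ on $M$, and Lemma~\ref{dilation}(1) makes it unital.
\end{proof}

Fix, once and for all, a $\theta^+$-row $\langle s_i\mid i<\theta^+\rangle$ in $\B$.
For $S\s\B$, let $N(S)$ be the von Neumann algebra generated by $S\cup\{s_i\mid i<\theta^+\}$.

\begin{cor}\label{local} If $S\s\B$ and $\beth_3(|S|+\theta^+)<\lambda$, then every automorphism $\Phi$ of $\Q$ has a lifting on $N(S)$.
\end{cor}
\begin{proof} Put $\mu:=|S|+\theta^+$, and let $A$ be the C*-algebra generated by $S\cup\{s_i\mid i<\theta^+\}$.
Decompose $H=\bigoplus_{\xi<\lambda}H_\xi$ into cyclic subspaces for $A$.
They have dimension at most $\mu$, and fall into at most $2^\mu$ unitary equivalence classes.
Since $A'=N(S)'$, they reduce $N(S)$, and summands that are equivalent for $A$ are equivalent for $N(S)$.

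Let $K$ be a sum of some of the $H_\xi$ in which every class is represented, chosen so that $\theta^+\le\dim K\le2^\mu$.
Let $\pi$ be the representation of $N(S)$ on $K$.
Mapping $H_\xi$ onto an equivalent summand of the $\xi$th copy of $K$ defines an isometry $v:H\to K\otimes\ell_2(\lambda)$ such that
$$a=v^*(\pi(a)\otimes1)v,\quad(a\in N(S)).$$
Identify $K\otimes\ell_2(\lambda)$ with $H$ through some unitary, so that $v\in\B$.
By Theorem~\ref{factor}, $\Phi$ has a lifting $\phi$ on $\B(K)\otimes1$.
Pick a contraction $w$ with $q(w)=\Phi(q(v))$.
Then $a\mapsto w^*\phi(\pi(a)\otimes1)w$ is a $0$-lifting on $N(S)$. Now apply Lemma~\ref{dilation}(1).
\end{proof}

\section{A covering principle}\label{sec4}
The following is a version, for ideals on arbitrary sets, of the covering property of \cite{Vi}.
The definition, as well as Lemmas \ref{pid}--\ref{collapse}, concerns an arbitrary infinite regular cardinal $\theta$ and does not involve $\lambda$.

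\begin{defn} For a cardinal $\kappa>\theta^+$, the principle $\Cov(\theta,\kappa)$ states the following.
Suppose that $\J$ is an ideal on a set $\Omega$, and that for every $S\in[\Omega]^{<\kappa}$,
the poset $(\J\cap\mathcal P(S),\s)$ has a cofinal subset of size at most $\theta$.
Then $\Omega=\bigcup_{i<\theta}X_i$ for some sets $X_i$ with $[X_i]^{\le\theta}\s\J$.
\end{defn}

\begin{thm}\label{glue} Suppose that $\Cov(\theta,\kappa)$ holds for $\theta=\cf(\lambda)$, and that $\beth_3(\mu)<\lambda$ for all $\mu<\kappa$.
Then every automorphism of $\Q$ is approximable.
\end{thm}
\begin{proof} Fix an automorphism $\Phi$, and $\e>0$.
By a \emph{selector} we mean any function $f:\B_1\to\B_1$ such that $q(f(a))=\Phi(q(a))$ for all $a\in\B_1$.
For a selector $f$ and $X\in[\B_1]^{<\kappa}$, let
$$d_f(X):=\ess\{\phi(a)-f(a)\mid a\in X\},$$
where $\phi$ is a lifting of $\Phi$ on $N(S)$, for some $S\in[\B_1]^{<\kappa}$ that contains $X$.
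Such liftings exist by Corollary~\ref{local}.
By Corollary~\ref{unique}(1), applied to $N(X)$, the value depends on neither $S$ nor $\phi$.

\begin{claim}\label{selector} There is a selector $g$ such that $d_g(Z)<\e$ for all $Z\in[\B_1]^{\le\theta}$.
\end{claim}
\begin{proof} Start with any selector $f$. The function $d_f$ vanishes on finite sets, and $d_f(X\cup Y)=\max\{d_f(X),d_f(Y)\}$. So
$$\J:=\{X\in[\B_1]^{<\kappa}\mid d_f(X)<\e\}$$
is an ideal on $\B_1$. Given $S\in[\B_1]^{<\kappa}$ and a lifting $\phi$ on $N(S)$, the sets
$$\{a\in S\mid|\phi(a)-f(a)|_{\lambda_i}\le c\},\quad(i<\theta,\ c\in\mathbb Q\cap(0,\e)),$$
are cofinal in $\J\cap\mathcal P(S)$. Hence $\B_1=\bigcup_{i<\theta}X_i$, where $[X_i]^{\le\theta}\s\J$ for all $i$.

We now use a diagonal argument that is familiar from the theory of infinite symmetric groups \cite{MN}:
there is $i<\theta$ with $\{s_i^*as_i\mid a\in X_i\}=\B_1$.
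Otherwise, choose for each $i$ some $b_i\in\B_1$ outside this set; then $\sum_{i<\theta}s_ib_is_i^*$ belongs to no $X_i$.

Fix such an $i$, and write $s:=s_i$. For $b\in\B_1$, pick $\hat b\in X_i$ with $s^*\hat bs=b$, and let
$$g(b):=f(s)^*f(\hat b)f(s).$$
Then $g$ is a selector. Given $Z\in[\B_1]^{\le\theta}$, put $\hat Z:=\{\hat b\mid b\in Z\}$, and take a lifting $\phi$ on $N(Z\cup\hat Z)$.
By Corollary~\ref{unique}(2), the set $\{\phi(b)-\phi(s)^*\phi(\hat b)\phi(s)\mid b\in Z\}$ is negligible.
Since $\phi(s)\equiv f(s)$, we conclude that $d_g(Z)\le d_f(\hat Z)<\e$.
\end{proof}

\begin{claim} There is $\nu<\lambda$ such that for every finite $F\s\B_1$,
some unital completely positive map $\phi_F:\B\to\B$ satisfies $|\phi_F(a)-g(a)|_\nu<\e$ for all $a\in F$.
\end{claim}
\begin{proof} Otherwise, choose for each $i<\theta$ a counterexample $F_i$ for $\nu=\lambda_i$, and put $Z:=\bigcup_iF_i$.
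By Arveson's theorem, a lifting on $N(Z)$ extends to a unital completely positive map $\phi:\B\to\B$.
As $d_g(Z)<\e$, there is $i$ with $|\phi(a)-g(a)|_{\lambda_i}<\e$ for all $a\in Z$. So $F_i$ is not a counterexample.
\end{proof}

Fix $\nu$ and the maps $\phi_F$. We cannot simply pass to their limit, because the errors of rank $\nu$ may accumulate.
We shall first remove these errors by averaging over $\nu^+$ many copies of $H$.

Fix a $\nu^+$-row $\langle w_\xi\mid\xi<\nu^+\rangle$ in $\B$.
Let $\phi_\infty$ be the pointwise limit of the $\phi_F$ along a fine ultrafilter on the set of finite subsets of $\{w_\xi\mid\xi<\nu^+\}$,
and put $t_\xi:=\phi_\infty(w_\xi)$. By Lemma~\ref{basic}(1),
\begin{equation}\label{txi}
|t_\xi-g(w_\xi)|_{\nu^+}\le\e,\quad(\xi<\nu^+).
\end{equation}
The Kadison--Schwarz inequality gives $t_\xi t_\xi^*\le\phi_\infty(w_\xi w_\xi^*)$, and so $\sum_\xi t_\xi t_\xi^*\le1$.
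Using a uniform ultrafilter on $\nu^+$, define a completely positive contraction $E:\B\to\B$ by
$$E(x):=\lim_\xi t_\xi^*xt_\xi.$$
By Lemma~\ref{basic}(2), $E$ vanishes on the operators of rank at most $\nu$. Hence $\|E(x)\|\le|x|_\nu$ for all $x\in\B$.

For $a\in\B$, let $\tilde a:=\sum_\xi w_\xi aw_\xi^*$, and note that $a\mapsto\tilde a$ is a $*$-homomorphism.
Using a fine ultrafilter on the set of all finite subsets of $\B_1$, define a completely positive contraction $\psi:\B\to\B$ by
$$\psi(a):=\lim_FE(\phi_F(\tilde a)).$$

\begin{claim} $\psi$ is a $5\e$-lifting of $\Phi$.
\end{claim}
\begin{proof} Fix $a\in\B_1$. Whenever $\tilde a\in F$, we have $\|E(\phi_F(\tilde a))-E(g(\tilde a))\|\le\e$.
So $\|\psi(a)-E(g(\tilde a))\|\le\e$, and it suffices to show that $\|E(g(\tilde a))-g(a)\|_e\le4\e$.

Let $I\s\nu^+$ have size at most $\theta$. Put $Z:=\{w_\xi\mid\xi\in I\}$, and take a lifting $\phi$ on $N(Z\cup\{a,\tilde a\})$.
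As $w_\xi^*\tilde aw_\xi=a$, Corollary~\ref{unique}(2) shows that
$\{\phi(w_\xi)^*\phi(\tilde a)\phi(w_\xi)-\phi(a)\mid\xi\in I\}$ is negligible.
Now $\phi(a)\equiv g(a)$ and $\phi(\tilde a)\equiv g(\tilde a)$, while $d_g(Z)<\e$ by Claim~\ref{selector}. Therefore
$$\ess\{g(w_\xi)^*g(\tilde a)g(w_\xi)-g(a)\mid\xi\in I\}\le2\e.$$
By (E1), the same holds with $I=\nu^+$. Since $\nu^+<\lambda$, inequality \eqref{txi} then gives
$$\ess\{t_\xi^*g(\tilde a)t_\xi-g(a)\mid\xi<\nu^+\}\le4\e,$$
and the desired estimate follows from (E2).
\end{proof}
As $\e$ was arbitrary, $\Phi$ is approximable.
\end{proof}

It remains to produce instances of the covering principle.
Recall from \cite{To1} that $\pid$ is the following statement.
Let $\I$ be an ideal of countable subsets of a set $\Omega$,
such that any countably many members of $\I$ are contained, modulo finite sets, in a single member.
Then either some uncountable $S\s\Omega$ satisfies $[S]^{\aleph_0}\s\I$,
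or $\Omega$ is a countable union of sets with no infinite subset in $\I$.
The next proof is Viale's argument from \cite[\S6]{Vi}, adapted to our formulation.

\begin{lemma}\label{pid} $\pid$ implies $\Cov(\omega,\omega_2)$.
\end{lemma}
\begin{proof} Let $\Omega$ and $\J$ be as in the hypothesis of the principle.
For $S\in[\Omega]^{\le\aleph_1}$, fix an increasing sequence $\langle S^n\mid n<\omega\rangle$ that is cofinal in $\J\cap\mathcal P(S)$.
Its union is $S$. Let $\I$ consist of the countable subsets of $\Omega$ that have no infinite subset in $\J$.
Thus a countable $Y\s S$ is in $\I$ if and only if $Y\cap S^n$ is finite for all $n$.
Given $Y_n\in\I$ for $n<\omega$, put $S:=\bigcup_nY_n$.
Then $\bigcup_n(Y_n\setminus S^n)$ is in $\I$, and almost contains each $Y_n$. So $\pid$ applies to $\I$.

If $|S|=\aleph_1$, then some $S^n$ is infinite, so the first alternative fails.
Hence $\Omega=\bigcup_iX_i$, where no $X_i$ has an infinite subset in $\I$.
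Let $S\s X_i$ be countable. If $S\notin\J$, pick $a_n\in S\setminus S^n$ for all $n$.
Then $\{a_n\mid n<\omega\}$ is an infinite member of $\I$, which is impossible.
\end{proof}

For the trivial poset, the next lemma is the usual argument from a strongly compact cardinal.
The general case adds a splitting argument in the style of Silver's branch lemma.

\begin{lemma}\label{generic} Suppose that $2^\theta<\kappa$, and that for every cardinal $\Omega$,
some $\theta^+$-closed poset forces the existence of a fine ultrafilter on the ground model algebra $\mathcal P([\Omega]^{<\kappa})$
that is closed under intersections of ground model $\theta$-sequences. Then $\Cov(\theta,\kappa)$ holds.
\end{lemma}
\begin{proof} Let $\Omega$ and $\J$ be as in the hypothesis of the principle. We may assume that $\Omega$ is a cardinal.
Let $\mathbb P$ be a poset as above, and let $\dot U$ be a name for the ultrafilter.
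For $S\in[\Omega]^{<\kappa}$, fix a cofinal subset $\{S^i\mid i<\theta\}$ of $\J\cap\mathcal P(S)$. Let $\dot X_i$ be a name for
$$\{a\in\Omega\mid\{S\mid a\in S^i\}\in\dot U\}.$$
By fineness and completeness, it is forced that $\Omega=\bigcup_i\dot X_i$.
It is also forced that $[\dot X_i]^{\le\theta}\s\J$:
such a subset lies in the ground model, and by completeness it is contained in $S^i$ for some $S$.

For $p\in\mathbb P$, let $X_i^p$ be the set of $a\in\Omega$ that are forced into $\dot X_i$ by some extension of $p$.
Then $\Omega=\bigcup_iX_i^p$. The sets
$$D_i:=\{p\in\mathbb P\mid[X_i^p]^{\le\theta}\s\J\}$$
are open, and any $p\in\bigcap_{i<\theta}D_i$ provides the required decomposition.
As $\mathbb P$ is $\theta^+$-closed, it is enough to show that each $D_i$ is dense.

Suppose that $p_0$ has no extension in $D_i$. For each $p\le p_0$, pick $Z_p\in[X_i^p]^{\le\theta}\setminus\J$.
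Closing off, find a set $M$ of at most $2^\theta$ conditions below $p_0$ such that:
\begin{itemize}
\item $p_0\in M$, and each decreasing sequence in $M$ of length at most $\theta$ has a lower bound in $M$;
\item if $p\in M$ and $a\in Z_p$, then some extension of $p$ in $M$ forces $a\in\dot X_i$.
\end{itemize}
Then $S:=\bigcup_{p\in M}Z_p$ has size less than $\kappa$.
Recursively choose a decreasing sequence $\langle p_j\mid j\le\theta\rangle$ in $M$, and points $a_j\in Z_{p_j}\setminus S^j$ for $j<\theta$,
such that $p_{j+1}\Vdash a_j\in\dot X_i$.
The condition $p_\theta$ forces $\{a_j\mid j<\theta\}\s\dot X_i$, so this set belongs to $\J\cap\mathcal P(S)$.
Yet it is contained in no $S^j$.
\end{proof}

\begin{lemma}\label{collapse} Suppose that $\kappa>\theta$ is supercompact, and put $\mathbb L:=\Col(\theta^+,{<}\kappa)$.
If $\dot{\mathbb R}$ is an $\mathbb L$-name for a $\kappa$-directed closed poset,
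then $\mathbb L*\dot{\mathbb R}$ forces $\Cov(\theta,\theta^{++})$.
\end{lemma}
\begin{proof} Let $G_0*G_1$ be generic. In $V[G_0*G_1]$, we have $2^\theta<\kappa=\theta^{++}$.
We verify the remaining hypothesis of Lemma~\ref{generic} by the standard lifting argument.

Given $\Omega$, let $j:V\to M$ witness that $\kappa$ is $\chi$-supercompact, for some $\chi$ much larger than $\Omega$ and $|\mathbb L*\dot{\mathbb R}|$.
A $\theta^+$-closed poset of size less than $j(\kappa)$ is absorbed by $\Col(\theta^+,{<}j(\kappa))$ with a $\theta^+$-closed quotient \cite[\S14]{Cu}.
More precisely, the inclusion of $\mathbb L$ in $j(\mathbb L)$ extends to an equivalence of $\mathbb L*\dot{\mathbb R}*\dot{\mathbb S}$ with $j(\mathbb L)$,
where $\dot{\mathbb S}$ is forced to be $\theta^+$-closed.
If $G_2$ is $\mathbb S$-generic, then $j$ lifts to $j:V[G_0]\to M[G_0*G_1*G_2]$.
In the target model, $j[G_1]$ is a directed subset of $j(\mathbb R)$ of size less than $j(\kappa)$, so it has a lower bound.
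Forcing with $j(\mathbb R)$ below this bound lifts $j$ to $V[G_0*G_1]$.
The target model is closed under $\theta$-sequences in $V[G_0*G_1*G_2]$, so this last forcing is $\theta^+$-closed as well.
Finally, $\{A\mid j[\Omega]\in j(A)\}$ is an ultrafilter of the required kind.
\end{proof}

\section{Outer automorphisms from square}\label{sec5}
As in \cite{FMS}, we shall build automorphisms out of coherent sequences of diagonal unitaries.
The club filter on $\lambda$, which is used there to get through limit stages, is replaced by Todorcevic's function $\rho$.

\begin{fact}[Todorcevic, {\cite[\S7.3]{To2}}]\label{rho} If $\square_\lambda$ holds, then there is $\rho:[\lambda^+]^2\to\lambda$
such that for all $\alpha<\beta<\gamma<\lambda^+$, and every infinite cardinal $\nu<\lambda$:
\begin{enumerate}
\item $\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$;
\item $\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$;
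\item $|\{\xi<\gamma\mid\rho(\xi,\gamma)\le\nu\}|\le\nu$.
\end{enumerate}
\end{fact}

\begin{thm}\label{outer} If $\lambda$ is singular, $\square_\lambda$ holds and $2^\lambda=\lambda^+$, then $\Q$ has $2^{\lambda^+}$ automorphisms.
\end{thm}
\begin{proof} For $\alpha<\lambda^+$ and $i<\theta$, put $D_i(\alpha):=\{\beta<\alpha\mid\rho(\beta,\alpha)\le\lambda_i\}$.
These sets increase with $i$, and their union is $\alpha$. By Fact~\ref{rho}, $|D_i(\alpha)|\le\lambda_i$, and
\begin{equation}\label{cohere}
D_i(\beta)=D_i(\alpha)\cap\beta,\quad(\beta\in D_i(\alpha)).
\end{equation}

Say that $a\in\B$ \emph{respects} an equivalence relation $E$ on $\lambda$ if $\ell_2(C)$ reduces $a$ for every class $C$ of $E$.
Each row and each column of the matrix of an operator has countable support.
So any finitely many operators respect a common equivalence relation with countable classes.
Enumerate $\B$ as $\{a_\alpha\mid\alpha<\lambda^+\}$.

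Given $h:\lambda^+\to2$, we shall define, by recursion on $\alpha<\lambda^+$,
an equivalence relation $E_\alpha$ on $\lambda$ with countable classes, and a function $f_\alpha:\lambda\to\{1,-1\}$.
Write $E_\alpha^i$ for the equivalence relation generated by $\{E_\beta\mid\beta\in D_i(\alpha)\cup\{\alpha\}\}$.
Its classes have size at most $\lambda_i$. We require:
\begin{itemize}
\item[(a)] $a_\alpha$ respects $E_\alpha$;
\item[(b)] if $\beta\in D_i(\alpha)$, then $f_\alpha f_\beta$ is constant on all but at most $\lambda_i$ classes of $E_\beta^i$.
\end{itemize}
All choices are made using a fixed well-ordering, and $h$ is consulted only where indicated.

Suppose that we have reached stage $\alpha$. Let $F_i$ be the equivalence relation generated by $\{E_\beta\mid\beta\in D_i(\alpha)\}$.
Its classes have size at most $\lambda_i$. By \eqref{cohere}, unless $D_i(\alpha)$ is empty,
$F_i$ is the union of the increasing chain $\langle E_\beta^i\mid\beta\in D_i(\alpha)\rangle$.
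By \eqref{cohere} and (b), we can choose an increasing sequence $\langle X_i\mid i<\theta\rangle$ of subsets of $\lambda$ such that:
\begin{itemize}
\item $X_i$ is a union of $F_i$-classes, $\lambda_i\s X_i$, and $|X_i|=\lambda_i$;
\item for $\beta<\gamma$ in $D_i(\alpha)$, every $E_\beta^i$-class on which $f_\gamma f_\beta$ is not constant is contained in $X_i$.
\end{itemize}

For distinct $F_i$-equivalent points $x,y\notin X_i$, let $c_i(x,y):=f_\beta(x)f_\beta(y)$,
where $\beta\in D_i(\alpha)$ is such that $x\mathrel{E_\beta^i}y$. Let $c_i(x,x):=1$.
By the choice of $X_i$, the value does not depend on $\beta$.
Consequently $c_i(x,y)c_i(y,z)=c_i(x,z)$, and any two of the functions $c_i$ agree on their common domain.

The sets $Y_i:=X_i\setminus\bigcup_{j<i}X_j$ partition $\lambda$.
Choosing a base point in each class of $\bigcup_{j<i}F_j$ on $Y_i$, we obtain $f:\lambda\to\{1,-1\}$ such that
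$$f(x)f(y)=c_j(x,y),\quad(j<i<\theta,\ x,y\in Y_i,\ x\mathrel{F_j}y).$$
For $k\ge j$, the set $X_k$ is a union of $F_j$-classes.
So each $F_j$-class outside $X_j$ is contained in a single $Y_i$, where $i>j$.
Therefore, for $\beta\in D_j(\alpha)$, the function $ff_\beta$ is constant on every $E_\beta^j$-class outside $X_j$.
This remains true when $f$ is multiplied by a function that is constant on each $Y_i$.

Since $|Y_{i+1}|=\lambda_{i+1}$ for all $i$, there is $g:\lambda\to\{1,-1\}$ that is constant on each $Y_i$ and takes both values $\lambda$ many times.
Pick a permutation of $\lambda$ that exchanges $g^{-1}\{1\}$ and $g^{-1}\{-1\}$, and let $u_\alpha\in\B$ be the unitary it induces.
Let $E_\alpha$ be an equivalence relation with countable classes that is respected by $a_\alpha$ and $u_\alpha$.
Finally, let $f_\alpha:=f$ if $h(\alpha)=0$, and $f_\alpha:=fg$ if $h(\alpha)=1$. Then (a) and (b) hold.

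Now view the $f_\alpha$ as diagonal self-adjoint unitaries.
If $a$ respects $E_\beta$, then (b) implies that $f_\alpha af_\alpha\equiv f_\beta af_\beta$ for all $\alpha\ge\beta$.
So, by (a), we may define $\Phi_h(q(a))$ to be the eventual value of $q(f_\alpha af_\alpha)$.
This is a $*$-endomorphism of $\Q$ whose square is the identity, so it is an automorphism.

If $h$ and $h'$ first differ at $\alpha$, then the two constructions produce the same $u_\alpha$ and $E_\alpha$.
Since $gu_\alpha g=-u_\alpha$, we get $\Phi_h(q(u_\alpha))=-\Phi_{h'}(q(u_\alpha))$. Hence $h\mapsto\Phi_h$ is injective.
\end{proof}

\section{Putting the pieces together}\label{sec6}
By Theorems \ref{criterion} and \ref{glue}, we have the following.

\begin{cor}\label{main} Suppose that $\lambda$ is singular, that $\Cov(\cf(\lambda),\kappa)$ holds, and that $\beth_3(\mu)<\lambda$ for all $\mu<\kappa$.
Then every automorphism of $\Q_\lambda$ is inner.\qed
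\end{cor}

\begin{THMA} Let $\lambda$ be a singular cardinal. Every automorphism of $\Q_\lambda$ is inner in each of the following cases:
\begin{itemize}
\item there is a strongly compact cardinal $\kappa$ with $\cf(\lambda)<\kappa<\lambda$;
\item the P-ideal dichotomy holds, $\cf(\lambda)=\omega$, and $\lambda>\beth_4$.
\end{itemize}
\end{THMA}
\begin{proof} In the first case, Lemma~\ref{generic}, with the trivial poset, gives $\Cov(\cf(\lambda),\kappa)$, and $\kappa$ is a strong limit.
In the second case, Lemma~\ref{pid} gives $\Cov(\omega,\omega_2)$, and $\beth_3(\aleph_1)\le\beth_4<\lambda$.
In both cases, Corollary~\ref{main} applies.
\end{proof}

\begin{THMB} Relative to a proper class of supercompact cardinals, it is consistent that $\gch$ holds
and that, for every infinite cardinal $\lambda$, the algebra $\Q_\lambda$ has an outer automorphism if and only if $\lambda$ is regular.

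Relative to one supercompact cardinal, it is consistent that $\gch$ holds and all automorphisms of $\Q_{\aleph_\omega}$ are inner.
\end{THMB}
\begin{proof} Since $\gch$ can be forced while preserving all supercompact cardinals \cite{Me}, we may assume that it holds in the ground model.
If $\kappa$ is supercompact, then $\Col(\omega_1,{<}\kappa)$ preserves $\gch$, and forces $\Cov(\omega,\omega_2)$ by Lemma~\ref{collapse}.
So the second assertion follows from Corollary~\ref{main}.

For the first, let $\kappa_0:=\omega_1$, and let $\kappa_{\alpha+1}$ be the least supercompact cardinal above $\kappa_\alpha$.
For limit $\alpha$, let $\delta_\alpha:=\sup_{\beta<\alpha}\kappa_\beta$ and $\kappa_\alpha:=\delta_\alpha^+$.
Consider the usual class iteration $\langle\mathbb P_\alpha\mid\alpha\in\mathrm{Ord}\rangle$
that forces with $\Col(\kappa_\alpha,{<}\kappa_{\alpha+1})$ at stage $\alpha$,
taking a direct limit when $\delta_\alpha$ is regular, and an inverse limit otherwise.
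By the standard analysis of such iterations (see \cite{Cu}), $|\mathbb P_\alpha|<\kappa_{\alpha+1}$,
and the iteration above $\mathbb P_{\alpha+1}$ is $\kappa_{\alpha+1}$-directed closed.
The extension satisfies $\zfc+\gch$, and its infinite successor cardinals are exactly the $\kappa_\alpha$.

Let $\theta$ be an infinite regular cardinal of the extension, say $\theta^+=\kappa_\alpha$.
By the L\'evy--Solovay theorem, $\kappa_{\alpha+1}$ is supercompact in $V^{\mathbb P_\alpha}$.
So, by Lemma~\ref{collapse}, $\Cov(\theta,\theta^{++})$ holds in $V^{\mathbb P_\beta}$ for every $\beta>\alpha$.
Given an ordinal $\Omega$, for all large $\beta$ the rest of the iteration adds no subsets of $\Omega$ or of $\mathcal P(\Omega)$.
Hence $\Cov(\theta,\theta^{++})$ holds in the final model.

Work in this model. If $\lambda$ is singular of cofinality $\theta$, then $\beth_3(\theta^+)=\theta^{+4}<\lambda$, and Corollary~\ref{main} applies.
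If $\lambda$ is regular, then outer automorphisms exist by \cite{PW} and Theorem~\ref{fms}.
\end{proof}

\begin{THMC} If $\lambda$ is singular, $\square_\lambda$ holds and $2^\lambda=\lambda^+$,
then $\Q_\lambda$ has $2^{\lambda^+}$ outer automorphisms.
\end{THMC}
\begin{proof} As $|\Q_\lambda|\le\lambda^+$, at most $\lambda^+$ of the automorphisms given by Theorem~\ref{outer} are inner.
\end{proof}

\begin{THMD} Let $\lambda$ be an uncountable cardinal, and let $\Phi$ be an automorphism of $\Q_\lambda$.
\begin{enumerate}
\item $\Phi$ is inner if and only if $\Phi$ and $\Phi^{-1}$ are approximable.
\item If $\lambda$ is a singular strong limit, then $\Phi$ has a lifting
on every von Neumann subalgebra of $\B(\ell_2(\lambda))$ that is generated by fewer than $\lambda$ operators.
\end{enumerate}
\end{THMD}
\begin{proof} (1) If $\Phi=\Ad u$, and $w$ is a contraction with $q(w)=u$,
then $a\mapsto waw^*$ and $a\mapsto w^*aw$ are $0$-liftings of $\Phi$ and $\Phi^{-1}$.
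The converse is Theorem~\ref{criterion}.

(2) Restrict the lifting given by Corollary~\ref{local}.
\end{proof}

\section{Remarks and Open Problems}\label{sec7}
\subsection*{Remarks}
Rigidity of the classical Calkin algebra is consistent relative to $\zfc$ alone.
At singular strong limit cardinals, more is needed.

\begin{prop}\label{sharp} If $\lambda$ is a singular strong limit cardinal and all automorphisms of $\Q_\lambda$ are inner, then $0^\sharp$ exists.
\end{prop}
\begin{proof} If $0^\sharp$ does not exist, then Jensen's covering lemma gives $2^\lambda=\lambda^+=(\lambda^+)^L$.
So a $\square_\lambda$-sequence of $L$ is one in $V$, and Theorem~C applies.
\end{proof}

\begin{remark} Theorem~\ref{outer} uses square only through Fact~\ref{rho}.
So, if $\lambda$ is singular, $2^\lambda=\lambda^+$, and all automorphisms of $\Q_\lambda$ are inner,
then there is no coloring with the three properties listed there.
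See \cite{LR} for the relation between subadditive colorings, $\pid$ and Viale's covering property.
\end{remark}

\subsection*{Open Problems}
The bound $\beth_4$ in Theorem~A comes from counting operators and cyclic representations in Section~\ref{sec3}.

\begin{question} Does $\pid$, or $\pfa$, imply that all automorphisms of $\Q_{\aleph_\omega}$ are inner, with no assumption on cardinal arithmetic?
\end{question}

\begin{question} Suppose that $\lambda$ is a singular strong limit cardinal and $2^\lambda>\lambda^+$. Must $\Q_\lambda$ have an outer automorphism?
\end{question}

Our proofs rely on rows of isometries, and a Boolean algebra has no such elements.

\begin{question} Under the hypotheses of Theorem~A, is every automorphism of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ induced by a permutation of $\lambda$?
\end{question}

\end{document}
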